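\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}_0}
\newcommand\cO{\mathcal{O}}
\newcommand\cF{\mathcal{F}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\bq{\mathbf{q}}
\newcommand\eps{\varepsilon}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\gldim{\operatorname{gldim}}
\newcommand\CMreg{\operatorname{CMreg}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\id{\operatorname{id}}
\newcommand\im{\operatorname{im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
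\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Uniform Degree Bounds for Hopf Actions]{Uniform Degree Bounds for Hopf Actions on Artin--Schelter Regular Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the invariants of a semisimple Hopf algebra $H$ acting on a noetherian Artin--Schelter regular algebra $T$ are generated in degrees bounded by a function of the dimension of $H$, the global dimension of $T$, and the Castelnuovo--Mumford regularity of $T$. This answers a question of Kirkman--Won--Zhang (2022). The function does not depend on the ground field, and similar functions bound the degrees of all syzygies; our proof does not make them explicit. Using monoids attached to nilpotent rings, we show that the global dimension cannot be omitted, even for an involution of a Koszul algebra. For skew polynomial rings at roots of unity we obtain an explicit bound which is linear in $\dim H$, answering a second question of the same authors.
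\end{abstract}

\maketitle

\section{Introduction}

For a connected graded algebra $R$, let $\beta(R)$ be the largest degree in a minimal homogeneous generating set. Noether \cite{Noe} proved that $\beta(T^G)\le|G|$ when a finite group $G$ acts linearly on a polynomial ring $T$ in characteristic $0$. Fleischmann \cite{Fl} and Fogarty \cite{Fo} extended this to all characteristics not dividing $|G|$, and bounds for the syzygies of $T^G$ were found by Derksen \cite{De} and Chardin--Symonds \cite{CS}. In noncommutative invariant theory, $T$ is replaced by an Artin--Schelter (AS) regular algebra and $G$ by a semisimple Hopf algebra $H$. Noether's bound is then false: Ferraro--Kirkman--Moore--Peng \cite{FKMP} found cyclic groups acting on $T=\kk_{-1}[x_1,x_2]$ with $\beta(T^G)=\frac32|G|$, and Kirkman--Won--Zhang \cite[Ex.~3.6]{KWZ} showed that $\beta(T^G)$ is unbounded for groups of order $2$ acting on AS regular algebras with two generators.

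This led Kirkman--Won--Zhang to ask whether, for a noetherian AS regular domain $T$, the number $\beta(T^H)$ is bounded by a function of
$$
\dim H,\qquad \gldim T,\qquad \CMreg T
$$
(\cite[Question~0.4]{KWZ}). They gave a positive answer in two cases. If $T$ is generated in degree $1$, the smash product $T\#H$ is prime, and $T^H$ has finite global dimension, then $\beta(T^H)\le\dim H$ (\cite[Thm.~3.5]{KWZ}). For a non-modular group action on $T=\kk_{-1}[x_1,\dots,x_n]$ over an infinite field, $\beta(T^G)\le2|G|+n$ (\cite[Cor.~3.12]{KWZ}). In their introduction they also ask for a bound of the latter kind for Hopf actions on $\kk_q[x_1,\dots,x_n]$, where $q$ is any root of unity. Further bounds in \cite{KWZ} involve an auxiliary AS regular algebra over which $T^H$ is finite, and such an algebra is not known to exist in general.

Our approach is to treat all actions of a given numerical type at once. We replace the structure constants of $T$, of $H$, and of the action by indeterminates. The coinvariant modules $T/TT^H_+$ then become specializations of a single graded module over a polynomial ring with integer coefficients. The loci where this module survives beyond a given degree form a descending chain of closed sets, and the point at which the chain stabilizes gives a bound. The growth of $T$ ensures that only finitely many numerical types occur. It matters here that each algebra $T$ is required to be noetherian, but nothing is required of the family.

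To state the result, let $\beta_i(R)$ be the top degree of $\Tor_i^R(\kk,\kk)$, so that $\beta_1(R)=\beta(R)$, and $\beta_2(R)$ is the largest degree of a minimal relation.

\begin{theorem*}[Theorem~\ref{thm::uniform} and Corollary~\ref{cor::AS}]
There are integers $D_i(h,\ell)$ with the following property. If a semisimple Hopf algebra $H$ acts homogeneously on a noetherian AS regular algebra $T$, over any field, then
$$
\beta_i(T^H)\le D_i\big(\dim H,\ \gldim T-\CMreg T\big)\quad\text{for all }i\ge1 .
$$
\end{theorem*}

The algebra $T$ need not be a domain or be generated in degree $1$. The proof is not effective: it gives no value for $D_i(h,\ell)$.

None of the three invariants can be dropped. For the global dimension, we show this by constructing noetherian Koszul AS regular domains, all of regularity $0$, on which a group of order $2$ has indecomposable invariants of arbitrarily high degree (Theorem~\ref{thm::Koszul}).

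For skew polynomial rings in $n$ variables whose parameters are $N$-th roots of unity, a separate argument gives explicit bounds (Theorem~\ref{thm::skew}). In characteristic $0$, every semisimple Hopf action satisfies
$$
\beta(T^H)\le N(\dim H-1)+n(N-1)+1 ,
$$
which answers the second question above and is Noether's bound for $N=1$. For groups acting on $\kk_{-1}[x_1,\dots,x_n]$, we improve the bound $2|G|+n$ to $2|G|-1$ (Proposition~\ref{prop::minus-one}).

It remains open how fast the optimal functions $D_i$ grow. In particular, we do not know whether $D_1$ can be taken to be a polynomial.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Background}

The ground field $\kk$ is arbitrary unless stated otherwise. Modules are left modules, and noetherian means left and right noetherian.

\subsection{Graded algebras} \label{sec::graded}
All algebras denoted by $A$, $R$, or $T$ are connected graded, $A=\kk\oplus A_1\oplus A_2\oplus\cdots$, with finite-dimensional components, and $A_+:=\bigoplus_{j\ge1}A_j$. Graded modules are concentrated in non-negative degrees. For a graded vector space $M$, we write $M_{\le b}:=\bigoplus_{j\le b}M_j$ and
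$$
\deg M:=\sup\{j:M_j\neq0\},
$$
with $\deg0=-\infty$.

The degrees of the minimal generators and relations of $A$ are those occurring in $\Tor_1^A(\kk,\kk)$ and $\Tor_2^A(\kk,\kk)$, respectively. For a graded $A$-module $M$, the same roles are played by $\Tor_0^A(\kk,M)$ and $\Tor_1^A(\kk,M)$. Adding redundant generators of degree at most $b$ to a presentation only requires additional relations of degree at most $b$.

\subsection{Artin--Schelter regular algebras} \label{sec::AS}
If $T$ is noetherian of finite global dimension, then the number
$$
\ell(T):=\max_i\ \deg\Tor_i^T(\kk,\kk)
$$
is finite. It is the largest degree of a generator in the minimal free resolution of $\kk$.

As in \cite[Def.~0.2]{KWZ}, the algebra $T$ is \emph{AS regular} if it has finite global dimension $n$ and finite Gelfand--Kirillov dimension, and if, on both sides, $\Ext^i_T(\kk,T)=0$ for $i\ne n$ and $\Ext^n_T(\kk,T)\cong\kk(l)$ for some integer $l$. In this case, the dual of the minimal resolution of $\kk$ is the minimal resolution of the right module $\kk(l)$. Hence all generators in the resolution have degree at most $l$, with equality in homological degree $n$, and so $\ell(T)=l$. For noetherian $T$, the local cohomology of $T$ is concentrated in cohomological degree $n$, where it has top degree $-l$. The Castelnuovo--Mumford regularity is therefore $n-l$ (see \cite[Sec.~2]{KWZ}), which means that
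\begin{equation} \label{eq::ell}
\ell(T)=\gldim T-\CMreg T .
\end{equation}
In particular, $\CMreg T=0$ if $T$ is Koszul.

\subsection{Hopf actions} \label{sec::Hopf}
Let $H$ be a semisimple, and hence finite-dimensional, Hopf algebra with counit $\eps$. It has an integral $\Lambda$ with $\eps(\Lambda)=1$, which acts on every $H$-module $M$ as a projection onto the invariants $M^H$. We say that $H$ \emph{acts homogeneously} on $A$ if $A$ is an $H$-module algebra and every $A_j$ is a submodule.

An \emph{equivariant module} is a graded $A$-module $M$ with a degree-preserving $H$-action such that $\eta(am)=\sum(\eta_{(1)}a)(\eta_{(2)}m)$ for all $\eta\in H$, $a\in A$, $m\in M$. Then
\begin{equation} \label{eq::Reynolds}
\Lambda(am)=(\Lambda a)m\quad\text{for all }a\in A,\ m\in M^H .
\end{equation}
We call $M/AM^H$ the \emph{coinvariant module} of $M$.

We will use the following finiteness theorem (\cite[Cor.~4.3.5, Thm.~4.4.2]{Mo}, see also \cite[Lem.~1.4]{KWZ}): if $A$ is noetherian, then $R:=A^H$ is noetherian and $A$ is finitely generated as a left and as a right $R$-module. Consequently, $\Tor_i^R(\kk,\kk)$ and $\Tor_i^R(A,\kk)$ are finite-dimensional for each $i$.

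Coinvariants control the generators of the invariants by Hilbert's classical argument (compare \cite[Cor.~3.3]{KWZ}).

\begin{lemma} \label{lem::Hilbert}
Assume that $A$ is generated in degrees at most $a$, that the equivariant module $M$ is generated in degrees at most $b$, and that $\deg(M/AM^H)\le c$. Then $M^H$ is generated over $R=A^H$ in degrees at most $\max(b,a+c)$. In particular,
$$
\beta(R)\le a+\deg(A/AR_+) .
$$
\end{lemma}

\begin{proof}
Let $m\in M^H$ be homogeneous of degree $j>\max(b,a+c)$. Since $j>b$, we can write $m=\sum_ix_im_i$ with homogeneous $x_i\in A$ and $m_i\in M$ such that $1\le\deg x_i\le a$. Each $m_i$ has degree greater than $c$, so it lies in $AM^H$. Thus $m\in A_+M^H$, and \eqref{eq::Reynolds} gives $m=\Lambda m\in R_+M^H$. For the last assertion, take $M=A_+$.
\end{proof}

\section{Parametrizing coinvariant modules} \label{sec::parametrizing}

In this section we show that a coinvariant module is either infinite-dimensional or has bounded degree, where the bound depends only on the size of a presentation. Parametrizing graded algebras by the coefficients of their relations and using semicontinuity is a well-known device in the study of Hilbert series, see Anick \cite{An}. We apply it to the algebra, the Hopf algebra, and the module simultaneously, and we work over $\ZZ$ in order to cover all fields.

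\begin{definition} \label{def::bounded}
Let $b,c\ge1$. A \emph{$(b,c)$-bounded datum} $(\kk,H,A,M)$ consists of a field $\kk$, a semisimple Hopf algebra $H$ over $\kk$ acting homogeneously on an algebra $A$, and an equivariant module $M$, such that
\begin{itemize}
\item the algebra $A$ and the $A$-module $M$ have generators and relations in degrees at most $b$,
\item the spaces $H$, $A_{\le b}$, and $M_{\le b}$ have dimension at most $c$.
\end{itemize}
Its \emph{type} is the tuple $(\dim H;\ \dim A_1,\dots,\dim A_b;\ \dim M_0,\dots,\dim M_b)$.
\end{definition}

For fixed $b$ and $c$ there are finitely many types. Given a $(b,c)$-bounded datum, consider the graded $H$-modules
$$
V:=A_1\oplus\dots\oplus A_b,\qquad U:=M_{\le b},\qquad F:=\bigoplus_{j\ge0}V^{\otimes j},\qquad L:=F\otimes U .
$$
Let $I$ and $K$ be the kernels of the $H$-linear surjections $F\to A$ and $L\to M$.

\begin{lemma} \label{lem::presentation}
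There is an isomorphism of graded vector spaces
$$
M/AM^H\cong L\big/\big(F\,I_{\le b}\,L+F\,K_{\le b}+F\,(\Lambda L)\big).
$$
\end{lemma}

\begin{proof}
By Section~\ref{sec::graded}, we have $I=FI_{\le b}F$, so $L/FI_{\le b}L=A\otimes U$. The kernel of $A\otimes U\to M$ is generated in degrees at most $b$. Hence $K=FI_{\le b}L+FK_{\le b}$. Finally, the image of $F(\Lambda L)$ in $M$ is $A(\Lambda M)=AM^H$.
\end{proof}

The last summand involves all degrees, but it is determined by finitely many scalars. To list these, choose homogeneous bases of $V$ and $U$, which yield bases of $F$ and $L$, and choose a basis $\eta_1,\dots,\eta_h$ of $H$ with $\eta_1=\Lambda$. Also choose degree-preserving linear endomorphisms $p$ of $F_{\le b}$ and $q$ of $L_{\le b}$ with images $I_{\le b}$ and $K_{\le b}$. The \emph{structure constants} of the datum are
\begin{itemize}
\item the scalars $\delta_i^{jk}$ defined by $\Delta(\eta_i)=\sum_{j,k}\delta_i^{jk}\,\eta_j\otimes\eta_k$,
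\item the matrix entries of each $\eta_i$ on the homogeneous components of $V$ and $U$,
\item the matrix entries of $p$ and $q$ on the homogeneous components of $F_{\le b}$ and $L_{\le b}$.
\end{itemize}
They are indexed by a finite set which depends only on the type.

\begin{definition} \label{def::universal}
Fix a type, and let $\cO$ be the polynomial ring over $\ZZ$ with one variable for each structure constant. Let $\mathcal V$ and $\mathcal U$ be graded free $\cO$-modules of the ranks prescribed by the type, let $\cF$ be the tensor algebra of $\mathcal V$ over $\cO$, and put $\cL:=\cF\otimes_\cO\mathcal U$. The variables define $\cO$-linear endomorphisms $p$ of $\cF_{\le b}$, $q$ of $\cL_{\le b}$, and $\eta_i$ of $\mathcal V$ and $\mathcal U$. We extend the $\eta_i$ from $\mathcal U$ to $\cL$ recursively by
\begin{equation} \label{eq::recursion}
\eta_i(v\otimes w):=\sum_{j,k}\delta_i^{jk}\,\eta_j(v)\otimes\eta_k(w)\quad\text{for all }v\in\mathcal V,\ w\in\cL .
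\end{equation}
The \emph{universal coinvariant module} of the given type is the graded $\cF$-module
$$
\cM:=\cL\big/\big(\cF\,p(\cF_{\le b})\,\cL+\cF\,q(\cL_{\le b})+\cF\,\eta_1(\cL)\big).
$$
\end{definition}

No Hopf algebra axioms are imposed on the variables, and none are needed for this definition. Each component $\cM_j$ is a finitely generated $\cO$-module.

\begin{lemma} \label{lem::specialization}
Let $\cO\to\kk$ be the ring homomorphism given by the structure constants of a datum $(\kk,H,A,M)$ of the fixed type. Then $\cM\otimes_\cO\kk\cong M/AM^H$ as graded vector spaces.
\end{lemma}

\begin{proof}
We have $\cF\otimes_\cO\kk=F$ and $\cL\otimes_\cO\kk=L$. The operators $\eta_i$ specialize to the action of the chosen basis of $H$ on $L$, because this action satisfies \eqref{eq::recursion}. The claim now follows from Lemma~\ref{lem::presentation} and the right exactness of the tensor product.
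\end{proof}

\begin{proposition} \label{prop::dichotomy}
For all $b,c\ge1$, there is an integer $C(b,c)$ such that for every $(b,c)$-bounded datum $(\kk,H,A,M)$,
$$
\dim(M/AM^H)<\infty\quad\Longrightarrow\quad\deg(M/AM^H)\le C(b,c).
$$
\end{proposition}

\begin{proof}
It suffices to treat one type. Let $Y_j\subset\Spec\cO$ be the support of $\cM_j$. This set is closed, since $\cM_j$ is finitely generated. The algebra $\cF$ is generated in degrees $1,\dots,b$, and the module $\cM$ is generated in degrees at most $b$. Hence, for $j>b$,
$$
\cM_j=\sum_{i=1}^b\mathcal V_i\,\cM_{j-i},\qquad\text{and so}\qquad Y_j\subset Y_{j-1}\cup\dots\cup Y_{j-b}.
$$
It follows by induction that for every $d\ge1$,
$$
X_d:=\bigcup_{j\ge d}Y_j=Y_d\cup Y_{d+1}\cup\dots\cup Y_{d+b-1}.
$$
Thus $X_1\supset X_2\supset\cdots$ is a descending chain of closed subsets of the noetherian space $\Spec\cO$. Choose $C$ such that $X_d=X_C$ for all $d\ge C$.

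Now consider a datum of the fixed type, and let $\mathfrak p$ be the kernel of the corresponding map $\cO\to\kk$. By Lemma~\ref{lem::specialization} and Nakayama's lemma, $(M/AM^H)_j\ne0$ if and only if $\mathfrak p\in Y_j$. If $M/AM^H$ is finite-dimensional, then $\mathfrak p\notin X_d$ for all large $d$. Hence $\mathfrak p\notin X_C$, and $M/AM^H$ vanishes in all degrees $j\ge C$.
\end{proof}

\section{Bounding generators and syzygies} \label{sec::uniform}

In this section, $T$ is noetherian of finite global dimension, and $\ell\ge1$ is an integer with $\ell(T)\le\ell$. Then $T$ has generators and relations in degrees at most $\ell$. To apply Proposition~\ref{prop::dichotomy}, we also have to bound the dimensions of its components.

\begin{lemma} \label{lem::growth}
For all $j\ge0$, we have $\dim T_j\le(j+1)^\ell$.
\end{lemma}

\begin{proof}
The minimal resolution of $\kk$ shows that the Hilbert series of $T$ is $1/P(t)$, where
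$$
P(t)=\sum_{i,j}(-1)^i\dim\Tor_i^T(\kk,\kk)_j\,t^j
$$
is a polynomial of degree at most $\ell$ with $P(0)=1$. By a theorem of Stephenson--Zhang \cite{SZ}, a noetherian connected graded algebra has subexponential growth, that is, its Hilbert series converges for $|t|<1$. (For AS regular algebras this already follows from the definition.) So $P$ has no zeros in the open unit disc, and $P(t)=\prod_{i=1}^\ell(1-\alpha_it)$ with complex numbers $|\alpha_i|\le1$. Hence $\dim T_j$ is the sum of all monomials of degree $j$ in $\alpha_1,\dots,\alpha_\ell$. There are at most $(j+1)^\ell$ of them.
\end{proof}

\begin{definition}
For a finitely generated graded $T$-module $M$, we put
$$
r(M):=\max_i\ \deg\Tor_i^T(\kk,M).
$$
\end{definition}

In particular, $M$ has generators and relations in degrees at most $r(M)$.

\begin{lemma} \label{lem::r}
(a) If $0\to M'\to M\to M''\to0$ is an exact sequence of finitely generated graded $T$-modules, then each of $r(M')$, $r(M)$, $r(M'')$ is at most the maximum of the other two.

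(b) If $M$ is finite-dimensional, then $r(M)\le\deg M+\ell$.
\end{lemma}

\begin{proof}
Part (a) follows from the long exact sequence for $\Tor$. A finite-dimensional module $M$ has a filtration whose factors are copies of $\kk$ placed in degrees at most $\deg M$. As $r(\kk)\le\ell$, part (b) follows from (a).
\end{proof}

Now let a semisimple Hopf algebra $H$ act homogeneously on $T$, and put $R:=T^H$. Let $P_\bullet$ be the minimal graded free resolution of $\kk$ over $R$. Then $P_i=R\otimes E_i$, where $E_i\cong\Tor_i^R(\kk,\kk)$.

\begin{definition} \label{def::cycles}
Let $G_\bullet:=T\otimes_RP_\bullet$, so $G_i=T\otimes E_i$ and $G_0=T$. We put
$$
Z_0:=T_+,\qquad Z_i:=\ker(G_i\to G_{i-1})\ \text{ for }i\ge1,\qquad B_i:=\im(G_{i+1}\to G_i)\ \text{ for }i\ge0 .
$$
\end{definition}

\begin{lemma} \label{lem::cycles}
For all $i\ge0$, the module $Z_i$ is equivariant, $E_{i+1}\cong Z_i^H/R_+Z_i^H$, and $B_i=TZ_i^H$. The coinvariant module $Z_i/B_i$ is finite-dimensional.
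\end{lemma}

\begin{proof}
We let $H$ act on $G_i=T\otimes E_i$ through the first factor. The differentials are given by right multiplication with matrices over $R$, so they are $H$-linear, and $Z_i$ is equivariant. Since $G_i^H=P_i$, the space $Z_i^H$ equals $\ker(P_i\to P_{i-1})$ for $i\ge1$, and it equals $R_+$ for $i=0$. In both cases it is the image of $P_{i+1}$. This gives $B_i=TZ_i^H$, and the minimality of $P_\bullet$ gives the description of $E_{i+1}$.

Finally, $Z_i/B_i=\Tor_i^R(T,\kk)$ for $i\ge1$, and $Z_0/B_0$ is the part of $\Tor_0^R(T,\kk)$ of positive degree. These spaces are finite-dimensional by Section~\ref{sec::Hopf}.
\end{proof}

We can now combine the preceding results.

\begin{theorem} \label{thm::uniform}
For all $i\ge0$ and $h,\ell\ge1$, there is an integer $D_i(h,\ell)$ with the following property. Let $T$ be a noetherian connected graded algebra of finite global dimension over any field, with $\ell(T)\le\ell$. Let $H$ be a semisimple Hopf algebra of dimension at most $h$ acting homogeneously on $T$, and let $R=T^H$. Then the degrees and the dimensions of
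$$
\Tor_i^R(\kk,\kk)\qquad\text{and}\qquad\Tor_i^R(T,\kk)
$$
are at most $D_i(h,\ell)$.
\end{theorem}

\begin{proof}
We call a quantity \emph{bounded} if it has an upper bound depending only on $i$, $h$, and $\ell$. We show by induction on $i$ that $\deg E_i$, $\dim E_i$, and $r(Z_i)$ are bounded. For $i=0$, we have $E_0=\kk$, and $r(T_+)\le\ell$ by Lemma~\ref{lem::r}(a).

Assume the claim for $i$. Choose an integer $b\ge\max(\ell,r(Z_i))$ depending only on $i$, $h$, and $\ell$. Both $T$ and $Z_i$ have generators and relations in degrees at most $b$. For every $d\ge0$, Lemma~\ref{lem::growth} gives
\begin{equation} \label{eq::dimensions}
\dim T_{\le d}\le(d+1)^{\ell+1},\qquad\dim(Z_i)_{\le d}\le\dim(G_i)_{\le d}\le(d+1)^{\ell+1}\dim E_i .
\end{equation}
Hence $(\kk,H,T,Z_i)$ is a $(b,c)$-bounded datum for some $c$ depending only on $i$, $h$, and $\ell$. By Lemma~\ref{lem::cycles} and Proposition~\ref{prop::dichotomy},
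\begin{equation} \label{eq::homology}
\deg(Z_i/B_i)\le C:=C(b,c).
\end{equation}
Put $d:=\max(b,C+\ell)$. By Lemma~\ref{lem::Hilbert}, the $R$-module $Z_i^H$ is generated in degrees at most $d$. So $\deg E_{i+1}\le d$, and $\dim E_{i+1}\le\dim(Z_i)_{\le d}$ is bounded by \eqref{eq::dimensions}.

Next, we apply Lemma~\ref{lem::r} to the exact sequences
$$
0\to B_i\to Z_i\to Z_i/B_i\to0,\qquad0\to Z_{i+1}\to G_{i+1}\to B_i\to0 .
$$
The first gives $r(B_i)\le d$. As $r(G_{i+1})=\deg E_{i+1}\le d$, the second gives $r(Z_{i+1})\le d$. This completes the induction and proves the assertion on $\Tor_i^R(\kk,\kk)\cong E_i$. The assertion on $\Tor_i^R(T,\kk)$ follows from \eqref{eq::homology} and \eqref{eq::dimensions}.
\end{proof}

If $\ell(T)=0$, then $T=\kk$, and we may put $D_i(h,0):=1$. With \eqref{eq::ell}, we obtain a positive answer to \cite[Question~0.4]{KWZ}.

\begin{corollary} \label{cor::AS}
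If a semisimple Hopf algebra $H$ acts homogeneously on a noetherian AS regular algebra $T$, then
$$
\beta_i(T^H)\le D_i\big(\dim H,\ \gldim T-\CMreg T\big)\quad\text{for all }i\ge1 .
$$
In particular, $\beta(T^H)$ is bounded by a function of $\dim H$, $\gldim T$, and $\CMreg T$.
\end{corollary}

\begin{remark}
The case $i=0$ of Theorem~\ref{thm::uniform} bounds the saturation degree $\tau_H(T)=1+\deg(T/TR_+)$ of \cite[Def.~1.1]{KWZ}. Its right-handed version is bounded as well, as one sees by applying the theorem to the action of $H^{\mathrm{cop}}$ on $T^{\mathrm{op}}$.
\end{remark}

\section{Koszul algebras with invariants of high degree} \label{sec::Koszul}

Two of the three invariants in Corollary~\ref{cor::AS} are clearly needed. The Veronese subrings of $\kk[x,y]$ show this for $\dim H$, and giving $x$ and $y$ a large degree shows it for $\CMreg T$. We now prove that the global dimension is needed too. Our examples are algebras of monoids of $I$-type, built from finite nilpotent rings. The link between such rings and these monoids comes from Rump's theory of braces \cite{Ru}.

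\begin{definition} \label{def::monoid}
Let $J$ be a finite nilpotent ring, so that $1+J$ is a group. Let $\NN^J$ be the free commutative monoid with basis $(e_x)_{x\in J}$, written additively and graded by $\deg e_x=1$. The group $1+J$ acts on it from the right by $e_x\cdot g:=e_{xg}$. Let $s\colon\NN^J\to J$ be the additive map with $s(e_x)=x$, and put
$$
g_v:=1+s(v),\qquad u\circ v:=u\cdot g_v+v\qquad\text{for all }u,v\in\NN^J .
$$
We write $S_J:=(\NN^J,\circ)$.
\end{definition}

\begin{lemma} \label{lem::monoid}
(a) $S_J$ is a graded monoid, and $v\mapsto g_v$ is a homomorphism $S_J\to1+J$.

(b) If $w=u\circ v$, then $v\le w$ componentwise.

(c) The monoid algebra $\kk S_J$ is a noetherian Koszul AS regular domain.
\end{lemma}

\begin{proof}
As $s(u\cdot g)=s(u)g$, we have $g_{u\circ v}=1+s(u)g_v+s(v)=g_ug_v$. Hence both $(u\circ v)\circ w$ and $u\circ(v\circ w)$ equal $u\cdot g_vg_w+v\cdot g_w+w$. The element $0$ is neutral and degrees are additive, which proves (a). Part (b) is clear from the definition.

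For (c), we use the results of Gateva-Ivanova--Van den Bergh \cite{GV}. A monoid $S$ with generators $x_1,\dots,x_n$ is \emph{of $I$-type} if there is a bijection $\iota\colon\NN^n\to S$ with $\iota(0)=1$ and
$$
\{\iota(v+e_1),\dots,\iota(v+e_n)\}=\{x_1\iota(v),\dots,x_n\iota(v)\}\quad\text{for all }v\in\NN^n .
$$
By \cite[Thm.~1.4, Cor.~1.5]{GV}, the algebra of such a monoid is a noetherian Koszul domain of finite global dimension which satisfies the Auslander condition. By \cite[Thm.~6.3]{Le}, it then satisfies the condition on $\Ext^i_T(\kk,T)$ in Section~\ref{sec::AS}. Its Hilbert series is $(1-t)^{-n}$, so it is AS regular.

In $S_J$ we have $e_x\circ v=v+e_{xg_v}$, and $x\mapsto xg_v$ is a permutation of $J$. So $S_J$ is generated by the $e_x$ and is of $I$-type, with $\iota$ the identity map.
\end{proof}

Every homomorphism $\chi\colon1+J\to\ZZ/h$ thus defines a $\ZZ/h$-grading of $\kk S_J$. The right divisors of an element are described additively, whereas $\chi$ is multiplicative. This leaves enough freedom for the following construction.

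\begin{lemma} \label{lem::character}
Let $h\ge2$, and let $m\ge3$ be odd. There are a finite nilpotent ring $J$, distinct elements $t_1,\dots,t_m\in J$, and a homomorphism $\chi\colon1+J\to\ZZ/h$ such that, for all $W\subset\{1,\dots,m\}$,
$$
\chi\Big(1+\sum_{i\in W}t_i\Big)=
\begin{cases}
0&\text{if }|W|\in\{0,m\},\\
1&\text{otherwise.}
\end{cases}
$$
\end{lemma}

\begin{proof}
Let $I=\{i_1<\dots<i_p\}$ be a non-empty proper subset of $\{1,\dots,m\}$. Let $J_I$ be the ring of $p\times p$ matrices over $(\ZZ/h)[y]/(y^2)$ which are strictly upper triangular modulo $y$. It is finite and nilpotent. The determinant of an element of $1+J_I$ is $1$ modulo $y$, so
$$
\det g=1+\chi_I(g)\,y
$$
defines a homomorphism $\chi_I\colon1+J_I\to\ZZ/h$. In terms of matrix units, put
$$
t^I_{i_k}:=E_{k,k+1}\ \text{ for }k<p,\qquad t^I_{i_p}:=yE_{p,1},\qquad t^I_i:=0\ \text{ for }i\notin I .
$$
Expanding the determinant shows that $\chi_I(1+\sum_{i\in W}t_i^I)$ equals $(-1)^{|I|-1}$ if $I\subset W$, and $0$ otherwise.

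Now let $J:=\prod_IJ_I$, $t_i:=(t_i^I)_I$, and $\chi:=\sum_I\chi_I$, where $I$ runs over all non-empty proper subsets. The components indexed by singletons show that the $t_i$ are distinct. For a non-empty proper subset $W$, the value in question is
$$
\sum_{\emptyset\ne I\subset W}(-1)^{|I|-1}=1 .
$$
For $|W|=m$, the term $I=W$ is missing, and the value is $1-(-1)^{m-1}=0$. For $W=\emptyset$ it is $0$.
\end{proof}

\begin{theorem} \label{thm::Koszul}
Let $h\ge2$, and let $H$ be the dual of the group algebra of $\ZZ/h$. For every $m$, there is a noetherian Koszul AS regular domain $T$ with a homogeneous action of $H$ such that $\beta(T^H)\ge m$. Hence no function of $\dim H$ and $\CMreg T$ alone bounds $\beta(T^H)$.
\end{theorem}

If $\kk$ contains a primitive $h$-th root of unity, then $H$ is the group algebra of a cyclic group. In particular, in characteristic different from $2$, the examples with $h=2$ are actions of a group of order $2$.

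\begin{proof}
We may assume that $m\ge3$ is odd. Take $J$, $t_i$, and $\chi$ from Lemma~\ref{lem::character}, and let $T:=\kk S_J$. The map $v\mapsto\chi(g_v)$ defines a $\ZZ/h$-grading of $T$, that is, a homogeneous action of the semisimple Hopf algebra $H$. The invariant ring $R$ is spanned by the submonoid $S':=\{v:\chi(g_v)=0\}$.

The element $w:=e_{t_1}+\dots+e_{t_m}$ has degree $m$ and lies in $S'$. Suppose that $w=u\circ v$ with $u,v\ne0$. By Lemma~\ref{lem::monoid}(b), we have $v=\sum_{i\in W}e_{t_i}$ for a non-empty proper subset $W$. So $\chi(g_v)=1$ and $v\notin S'$. As $R_+^2$ is spanned by products of two non-identity elements of $S'$, it follows that $w\notin R_+^2$. Thus $\beta(R)\ge m$. Since $T$ is Koszul, $\CMreg T=0$.
\end{proof}

\section{Explicit bounds for skew polynomial rings} \label{sec::skew}

Let $\bq=(q_{ij})_{1\le i<j\le n}$ be a family of non-zero scalars. The \emph{skew polynomial ring} $\kk_\bq[x_1,\dots,x_n]$ has generators $x_i$ of degree $1$ and relations $x_jx_i=q_{ij}x_ix_j$. It is a noetherian Koszul AS regular domain of global dimension $n$. By Corollary~\ref{cor::AS}, its invariants are generated in degrees at most $D_1(\dim H,n)$, for every $\bq$. We now derive explicit bounds when the $q_{ij}$ are roots of unity, and compare them with those of \cite{KWZ} and \cite{FKMP}.

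Integrality over the invariants for algebras finite over their centers was proved by Etingof \cite{Et}. What we need is an equation of degree at most $\dim H$ for a central element, and this has a short direct proof.

\begin{lemma} \label{lem::central}
Let $T$ be a noetherian domain which is a finite module over its center $Z$, and assume that $Z$ is integrally closed. Let $H$ be semisimple of dimension $h$, acting homogeneously on $T$ with invariant ring $R$. Then $z^h\in TR_+$ for every homogeneous $z\in Z$ of positive degree.
\end{lemma}

\begin{proof}
Let $\rho\colon T\to T\otimes H^*$, $t\mapsto\sum t_{(0)}\otimes t_{(1)}$, be the coaction corresponding to the action. It is an algebra homomorphism, through which we view $T\otimes H^*$ as a left $T$-module. This module is free of rank $h$, because the map $t\otimes\varphi\mapsto\sum t_{(0)}\otimes t_{(1)}\varphi$ has the inverse $t\otimes\varphi\mapsto\sum t_{(0)}\otimes S(t_{(1)})\varphi$, where $S$ is the antipode.

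As $z\otimes1$ is central, $\rho$ extends to an algebra homomorphism $T[X]\to T\otimes H^*$ with $X\mapsto z\otimes1$. Its kernel $I$ is a two-sided ideal, which is homogeneous if we put $\deg X=\deg z$. The quotient $T[X]/I$ embeds into a free $T$-module of rank $h$. Hence it is finitely generated and torsion-free over $Z$.

Let $Q$ be the fraction field of $Z$. Then $\mathcal D:=Q\otimes_ZT$ is a central division algebra over $Q$, so every two-sided ideal of $\mathcal D[X]=\mathcal D\otimes_QQ[X]$ is extended from $Q[X]$. Thus $QI=f\mathcal D[X]$ for a monic polynomial $f\in Q[X]$ of degree
$$
d=\dim_{\mathcal D}\big(\mathcal D[X]/QI\big),\qquad1\le d\le h .
$$
Since $T[X]/I$ is finite over $Z$, the ideal $I$ contains a monic polynomial with coefficients in $Z$. This polynomial is divisible by $f$, and $Z$ is integrally closed, so $f\in Z[X]$. By torsion-freeness, $f\in I$.

The homogeneous component of $f$ of degree $d\deg z$ also lies in $I$. It has the form $X^d+\sum_{i=1}^dc_iX^{d-i}$ with $c_i\in T_+$. So
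$$
z^d\otimes1+\sum_{i=1}^d\rho(c_i)(z^{d-i}\otimes1)=0 .
$$
Evaluating the second tensor factor at $\Lambda$ gives $z^d=-\sum_iz^{d-i}(\Lambda c_i)\in TR_+$.
\end{proof}

\begin{theorem} \label{thm::skew}
Let $T=\kk_\bq[x_1,\dots,x_n]$, where $q_{ij}^N=1$ for all $i<j$. Let $H$ be a semisimple Hopf algebra of dimension $h$ acting homogeneously on $T$. Then
$$
\beta(T^H)\le n(Nh-1)+1 .
$$
If $h!$ is invertible in $\kk$, then
$$
\beta(T^H)\le N(h-1)+n(N-1)+1 .
$$
\end{theorem}

\begin{proof}
The elements $z_i:=x_i^N$ are central, so $T$ is finite over its center $Z$. The center is spanned by the monomials $x^a$ with $a\in\Gamma\cap\NN^n$, where $\Gamma\subset\ZZ^n$ is the lattice of exponents of the central Laurent monomials. Choosing a basis of $\Gamma$ identifies the span of these Laurent monomials with the group algebra of $\Gamma$, and $Z$ with the algebra of the saturated submonoid $\Gamma\cap\NN^n$. So $Z$ is integrally closed, and Lemma~\ref{lem::central} applies.

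Put $R:=T^H$. The left ideal $TR_+$ contains each $z_i^h$. Hence $T/TR_+$ is spanned by monomials whose exponents are all less than $Nh$, and its degree is at most $n(Nh-1)$.

The lemma also applies to every linear combination of the $z_i$. If $h!$ is invertible, then the $h$-th powers of these combinations span all forms of degree $h$ in $z_1,\dots,z_n$, by polarization. In this case, $T/TR_+$ is spanned by the monomials $x^az^b$ with all $a_i<N$ and $\sum_ib_i<h$, so its degree is at most $n(N-1)+N(h-1)$.

Both assertions now follow from Lemma~\ref{lem::Hilbert}.
\end{proof}

For $N=2$, the second bound is $2\dim H+n-1$. So in characteristic $0$, Theorem~\ref{thm::skew} extends \cite[Cor.~3.12]{KWZ} from groups to semisimple Hopf algebras, and from $q=-1$ to all roots of unity. For groups and $q=-1$, the dependence on $n$ can be removed. The proof uses Benson's form of Fogarty's argument \cite{Fo}, which also works with Koszul signs.

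\begin{proposition} \label{prop::minus-one}
Let $G$ be a finite group of order invertible in $\kk$, acting on $T=\kk_{-1}[x_1,\dots,x_n]$ by graded automorphisms. Then $\beta(T^G)\le2|G|-1$.
\end{proposition}

\begin{proof}
The space $W$ spanned by the central elements $x_i^2$ is also the span of all $v^2$ with $v\in T_1$, so it is $G$-stable. Let $A$ be the associated graded algebra of $T$ for the powers of the ideal $WT$, with the grading inherited from $T$. It is generated by anticommuting elements of degree $1$ and central elements of degree $2$. So homogeneous elements of $A$ commute up to the sign determined by their degrees.

Let $(f_g)_{g\in G}$ be homogeneous elements of $A_+$, and fix an ordering of $G$. For each $\gamma\in G$, the product $\prod_g(\gamma g^{-1}f_g-f_g)$ vanishes, because its factor with $g=\gamma$ does. Expanding it and summing over $\gamma$ gives
$$
\sum_{Y\subset G}\pm\Big(\prod_{g\notin Y}f_g\Big)\sum_{\gamma\in G}\gamma\Big(\prod_{g\in Y}g^{-1}f_g\Big)=0 ,
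$$
since the signs do not depend on $\gamma$. The term $Y=\emptyset$ is $\pm|G|\prod_gf_g$, and all other terms lie in $AA_+^G$. Hence every product of $|G|$ generators lies in $AA_+^G$, and $\deg(A/AA_+^G)\le2(|G|-1)$.

The filtration is finite in each degree, and invariants in its quotients lift to invariants of $T$ by averaging. So the associated graded space of $TT_+^G$ contains $AA_+^G$. It follows that $\deg(T/TT_+^G)\le2(|G|-1)$, and Lemma~\ref{lem::Hilbert} completes the proof.
\end{proof}

\begin{example}
In characteristic $0$, let $G$ be generated by the automorphism of $T=\kk_{-1}[x_1,x_2]$ which exchanges $x_1$ and $x_2$. Then $\beta(T^G)=3$ (see \cite[Ex.~1.2(3)]{KWZ} and \cite{FKMP}). So the bound of Proposition~\ref{prop::minus-one} is attained for $|G|=2$.
\end{example}

\begin{thebibliography}{FKMP}

\bibitem[An]{An} D.~J.~Anick, \emph{Generic algebras and CW complexes}, in: Algebraic topology and algebraic $K$-theory, Ann. of Math. Stud. 113, Princeton Univ. Press, 1987, 247--321.

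\bibitem[CS]{CS} M.~Chardin and P.~Symonds, \emph{Degree bounds on homology and a conjecture of Derksen}, Compos. Math. \textbf{152} (2016), 2041--2049.

\bibitem[De]{De} H.~Derksen, \emph{Degree bounds for syzygies of invariants}, Adv. Math. \textbf{185} (2004), 207--214.

\bibitem[Et]{Et} P.~Etingof, \emph{Galois bimodules and integrality of PI comodule algebras over invariants}, J. Noncommut. Geom. \textbf{9} (2015), 567--602.

\bibitem[FKMP]{FKMP} L.~Ferraro, E.~Kirkman, W.~F.~Moore, and K.~Peng, \emph{On the Noether bound for noncommutative rings}, Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:1907.06761.

\bibitem[Fl]{Fl} P.~Fleischmann, \emph{The Noether bound in invariant theory of finite groups}, Adv. Math. \textbf{156} (2000), 23--32.

\bibitem[Fo]{Fo} J.~Fogarty, \emph{On Noether's bound for polynomial invariants of a finite group}, Electron. Res. Announc. Amer. Math. Soc. \textbf{7} (2001), 5--7.

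\bibitem[GV]{GV} T.~Gateva-Ivanova and M.~Van den Bergh, \emph{Semigroups of $I$-type}, J. Algebra \textbf{206} (1998), 97--112.

\bibitem[KWZ]{KWZ} E.~Kirkman, R.~Won, and J.~J.~Zhang, \emph{Degree bounds for Hopf actions on Artin--Schelter regular algebras}, Adv. Math. \textbf{397} (2022); arXiv:2008.05047.

\bibitem[Le]{Le} T.~Levasseur, \emph{Some properties of non-commutative regular graded rings}, Glasgow Math. J. \textbf{34} (1992), 277--300.

\bibitem[Mo]{Mo} S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics 82, Amer. Math. Soc., 1993.

\bibitem[Noe]{Noe} E.~Noether, \emph{Der Endlichkeitssatz der Invarianten endlicher Gruppen}, Math. Ann. \textbf{77} (1916), 89--92.

\bibitem[Ru]{Ru} W.~Rump, \emph{Braces, radical rings, and the quantum Yang--Baxter equation}, J. Algebra \textbf{307} (2007), 153--170.

\bibitem[SZ]{SZ} D.~R.~Stephenson and J.~J.~Zhang, \emph{Growth of graded Noetherian rings}, Proc. Amer. Math. Soc. \textbf{125} (1997), 1593--1605.

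\end{thebibliography}

\end{document}
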